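\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bz}{\boldsymbol z}
\DeclareMathOperator{\spn}{span}

\title{Nonparametric identification and homogeneity testing with callback data: four calls are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Callback data can correct nonignorable nonresponse, but existing identification results fix the link function of the response model and either omit unobserved heterogeneity or give it a parametric form. We study a model in which the link, the effect of the outcome, the distribution of a persistent random effect, the call intercepts and the outcome distribution are all unknown, and no covariate or instrument is available. Suppose that the link is analytic with an exponential tail, the random effect has a light tail, and response becomes rare at one end of the outcome range. We prove that four calls identify every component, for almost all intercepts. Three calls do not, and without the last assumption no number of calls does. For the logistic link and an unbounded random effect, such as a normal one, three calls suffice and that assumption can be dropped. These results give a two-sample homogeneity test with finite-sample validity, and a chi-square test under smooth finite-dimensional specifications of the response mechanism.
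\end{abstract}

\noindent\textbf{Keywords:} Callback data; Homogeneity test; Nonignorable unit nonresponse; Nonparametric identification; Unobserved heterogeneity

\section{Introduction}

Surveys are often used to decide whether an outcome, such as income, has the same distribution in two populations. When willingness to respond depends on the outcome \cite{Korinek2006}, the respondents may differ although the populations agree, and conversely. A test can then succeed only to the extent that the data separate the outcome distribution from the response mechanism.

The number of calls needed to obtain each response helps to make this separation. Alho \cite{Alho1990} proposed a logistic model for response at each call, with call-specific intercepts and a common linear outcome effect. Inference under this model was developed in \cite{Kim2014,Qin2014,Guan2018,Wang2026a}. Wang et al.\ \cite{Wang2026b} combined it with a density ratio model and obtained an empirical likelihood ratio test of homogeneity. They left open what can be done when the callback model is misspecified. The most general identification theorem known to us is that of Miao et al.\ \cite{Miao2025}. It allows an arbitrary outcome effect and needs only two calls, provided that the effect is the same at both calls on the logit scale.

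Two restrictions remain in this line of work. One is the logistic link, which is seldom justified by subject knowledge. The other is that units with the same outcome and covariates are treated as equally easy to reach. If they are not, each call removes the easier units, and an outcome effect that is stable for individuals is no longer stable in the population. Models with heterogeneous response probabilities have a long history \cite{Drew1980,Potthoff1993,Chen2018}, but they rely on parametric forms. With unrestricted heterogeneity, identification generally fails \cite{Link2003,Greenshtein2026}.

The closest positive results concern duration data. Elbers and Ridder \cite{Elbers1982} separated duration dependence from heterogeneity in the mixed proportional hazards model, and Ridder \cite{Ridder1990} and Brinch \cite{Brinch2011} treated grouped durations. We borrow from that literature the use of small hazards, of analyticity, and of recursions for the moments of the heterogeneity \cite{vandenBerg1996}. In those problems, however, the link is known and the regressors are observed for every unit. In ours the only regressor is the outcome, which is missing for nonrespondents. No response probability given the outcome is therefore observed.

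In this paper, we show that callback data can identify the outcome distribution with neither restriction. We make three contributions. First, four calls identify a model in which the link, the outcome effect and the heterogeneity distribution are all unknown. Counterexamples show that the fourth call and our tail condition on the outcome effect are both needed. Second, for the logistic link we obtain identification from three calls without that tail condition. Third, we construct homogeneity tests that need no density ratio model and allow every component of the response mechanism to differ between the populations.

Section~\ref{sec:id} describes the model and states the identification results. Section~\ref{sec:test} gives the tests, and Section~\ref{sec:end} discusses open questions. All proofs are in the supplementary material at the end of the paper.

\section{Problem Setup and Identification}\label{sec:id}

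\subsection{Problem setup}

We have independent random samples of sizes $N_0$ and $N_1$ from populations with outcome distributions $F_0$ and $F_1$, and we wish to test $H_0:F_0=F_1$. Identification concerns one population at a time, so we omit the population index until Section~\ref{sec:test}.

Let $Y\sim F$ be a real outcome. Set $D=k$ if the unit responds at call $k\le m$, and $D=m+1$ otherwise. The outcome is observed only if $D\le m$. We assume that
\begin{equation}\label{model}
\Pr(D=k\mid D\ge k,Y,U)=G\{\alpha_k+\Gamma(Y)+U\},\qquad k=1,\dots,m .
\end{equation}
Here $G:\R\to(0,1)$ is a nondecreasing link with $G(-\infty)=0$, $\Gamma$ is a measurable real function, and $\alpha_1=0$. The random effect $U\sim H$ is unobserved and independent of $Y$. It takes values in $[-\infty,\infty)$ and is finite with positive probability. Units with $U=-\infty$ never respond. Any calls after the $m$th are ignored and need not follow \eqref{model}.

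All of $(F,\Gamma,\alpha,G,H)$ are unknown. Alho's model has logistic $G$, constant $U$ and parametric $\Gamma$. Leaving $\Gamma$ free gives the model of \cite{Miao2025} without covariates.

Write $a_k=e^{\alpha_k}$, $s(y)=e^{\Gamma(y)}$, $V=e^U$ and $\Psi(w)=G(\log w)$, and put
\[
\varphi_k(w)=\Psi(a_kw)\prod_{j<k}\{1-\Psi(a_jw)\},\qquad \rho_k(s)=\E\,\varphi_k(sV).
\]
The distribution of the observed data, which we call the \emph{$m$-call law}, is given by the measures
\begin{equation}\label{law}
P_k(dy)=\Pr(D=k,\,Y\in dy)=\rho_k\{s(y)\}\,F(dy),\qquad k=1,\dots,m .
\end{equation}

The following conditions define our main model class.
\begin{itemize}
\item[C1.] $\Psi'(0)>0$, and $\Psi$ is real analytic on an interval $[0,w^*)$, $w^*\le\infty$, that almost surely contains every $a_ks(Y)V$.
\item[C2.] $\E\,e^{cV}<\infty$ for some $c>0$.
\item[C3.] $Y$ is unbounded above, and $\Gamma(y)\to-\infty$ as $y\to\infty$.
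\end{itemize}
Translations of $G$ and $U$ can be absorbed into $\Gamma$. When comparing models, we remove this ambiguity by requiring
\begin{equation}\label{norm}
\Psi'(0)=1,\qquad \E V^2=\E V .
\end{equation}
Near zero, write $\Psi(w)=w+\sum_{n\ge2}\psi_nw^n$. We impose one further condition on the true link only.
\begin{itemize}
\item[C4.] $G$ extends to a bounded holomorphic function on a strip around the real axis, and $\psi_n\ne0$ for all $n\ge2$.
\end{itemize}

Conditions C1 and C4 hold for $\Psi(w)=1-\E\,e^{-wW}$ whenever $W\ge0$ is not identically zero and has an exponential moment. One may view $W$ as a transient effect, drawn afresh at each call. Exponential, constant and gamma $W$ give the logistic, complementary log-log and Aranda-Ordaz \cite{Aranda1981} links. The probit link does not satisfy C1. Condition C2 covers latent classes, any $U$ bounded above, and gamma or inverse Gaussian $V$. Condition C3 says that units with very large outcomes rarely respond, as in Alho's model with a negative coefficient on income or log income.

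Finally, let $\nu(dv)=v\Pr(V\in dv)/\E V$ be the size-biased law of $V$, and let $\mu_n$ be its $n$th moment. By \eqref{norm}, $\mu_0=\mu_1=1$. Let $\bz(s)$ be the vector with components
\[
z_k(s)=\frac{\rho_k(s)}{a_ks\,\E V}.
\]
It depends only on $(\alpha,G,\nu)$.

\subsection{Identification with an unknown link}

\begin{theorem}\label{thm:four}
Let $(F,\Gamma,G,H)$ satisfy Conditions C1--C4. The following statements hold for Lebesgue-almost every $(\alpha_2,\alpha_3,\alpha_4)$.
\begin{itemize}
\item[(a)] If $(\tilde F,\tilde\Gamma,\tilde\alpha,\tilde G,\tilde H)$ satisfies C1--C3 and has the same four-call law, then
\[
\tilde F=F,\qquad \tilde\alpha=\alpha,\qquad \tilde H=H,\qquad \tilde\Gamma=\Gamma\quad F\text{-a.e.},
\]
and $\tilde\Psi=\Psi$ on $[0,\tilde w^*)$.
\item[(b)] If $\tilde G=G$ is assumed, the same conclusion for the first three calls follows from the three-call law.
\end{itemize}
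\end{theorem}

Three features of Theorem~\ref{thm:four} deserve comment. First, the competing model may have any intercepts, and $\Gamma$ need not be smooth or monotone. The outcome may be a count.

Second, the number four has a simple explanation. Taking ratios in \eqref{law} eliminates $F$ and leaves points on the curve $s\mapsto(\rho_1(s):\dots:\rho_m(s))$, whose parameter $s$ is not observed. Each Taylor coefficient of $\bz$ at zero has $m$ components. One is lost to $F$ and one to $\Gamma$. The other $m-2$ must determine a new moment of $V$ and a new coefficient of $\Psi$.

Third, the null set of intercepts is described in Lemmas~\ref{lem:rank} and~\ref{lem:inj}. For part (a) it contains equal and equally spaced intercepts, about which that part makes no claim.

The next result shows that the numbers of calls cannot be reduced and that C3 cannot be omitted.

\begin{proposition}\label{prop:sharp}
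\begin{itemize}
\item[(a)] Let $G$ be logistic and let $U$ be bounded and nonconstant. For almost every $(\alpha_2,\alpha_3)$ there is a real $t_0$ with the following property. Whenever C3 holds and $\Gamma\le t_0$, some model satisfying C1--C3 has the same three-call law and $\tilde F\ne F$.
\item[(b)] Let $G$ be logistic. Suppose that $V$ has all moments and is nonconstant on $\{V>0\}$, and that $\Gamma(Y)$ has a continuous distribution. Then some logistic model with $\tilde V\in\{0,1\}$ has the same two-call law and $\tilde F\ne F$. It satisfies C3 if the original model does.
\item[(c)] Let $G(x)=1-\exp(-e^x)$, let $V$ be exponential, and let $\Gamma(Y)$ be nonconstant. For every $m$ and $\alpha$, some model with the same link and satisfying C1 and C2 has the same $m$-call law and $\tilde F\ne F$.
\end{itemize}
\end{proposition}

In each case, replacing the model for one population by its competitor turns a null hypothesis into an alternative without changing the distribution of the data. No test has power above its size at that alternative.

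\subsection{Identification with the logistic link}

Theorem~\ref{thm:four} uses extreme outcomes, and C2 excludes normal $U$. For the logistic link, both limitations can be removed. We replace C2 and C3 by the following conditions.
\begin{itemize}
\item[C5.] $\Gamma(Y)$ has a continuous distribution.
\item[C6.] $\log\E\,e^{nU}\le Kn^K$ for some $K$ and all $n\ge1$. Moreover, $U$ either is unbounded above or takes only one finite value.
\end{itemize}

\begin{theorem}\label{thm:logit}
Let $G$ be logistic and let C5 and C6 hold. For every $\alpha_2$ and almost every $\alpha_3$, the three-call law determines $(F,\Gamma,\alpha,H)$ among all logistic models satisfying C5 and C6. If $U$ has a log-concave density or takes only one finite value, this holds for every $(\alpha_2,\alpha_3)$.
\end{theorem}

The range of $\Gamma(Y)$ may now be an arbitrarily short interval. In particular, Alho's model with a normal random intercept is identified without knowing that the intercept is normal or that $\Gamma$ is linear. Proposition~\ref{prop:sharp}(b) shows that the third call is needed. Proposition~\ref{prop:sharp}(c) shows that the theorem is false for the complementary log-log link.

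\section{Proposed Testing Procedures}\label{sec:test}

\subsection{A test with finite-sample validity}

Let $\Theta$ be a class of models $\theta=(F,\Gamma,\alpha,G,H)$. Either $m=4$ and all members satisfy C1--C3, or $m=3$ and all members are logistic and satisfy C5 and C6. We call $\Theta$ \emph{compact} if its functions $\Gamma$ and $\Psi$ are continuous and every sequence in $\Theta$ has a subsequence converging in $\Theta$. Convergence means that $\alpha$ converges, $F$ converges uniformly, $V$ converges in distribution, and $\Gamma$ and $\Psi$ converge locally uniformly.

For example, fix $K\ge2$ and take $m=4$, $|\alpha_k|\le K$ and $|\Gamma(0)|\le K$. Let the difference quotients of $\Gamma$ lie in $[-K,-1/K]$, and let the density of $F$ lie between two fixed positive integrable functions. Let $\Psi(w)=1-\E\,e^{-wW}$, and require $\E\,e^{T/K}\le K$ and $\Pr(T\ge1/K)\ge1/K$ for both $T=V$ and $T=W$. This class is compact by the Arzel\`a--Ascoli and Prokhorov theorems. It satisfies C1--C4 and is infinite-dimensional in each of $F,\Gamma,G$ and $H$.

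Let $P_\theta$ be the $m$-call law under $\theta$, and let $\hat P_i$ be the empirical law of sample $i$. For a level $\tau\in(0,1)$, define
\[
d(P,P')=\max_{k\le m}\sup_y\big|(P_k-P_k')(-\infty,y]\big|,\qquad
\mathcal C_i=\Big\{\theta\in\Theta: d(P_\theta,\hat P_i)^2\le\frac{\log(4m/\tau)}{2N_i}\Big\}.
\]
We reject $H_0$ unless some member of $\mathcal C_0$ and some member of $\mathcal C_1$ have the same outcome distribution.

\begin{theorem}\label{thm:test}
Suppose that both populations follow models in $\Theta$.
\begin{itemize}
\item[(a)] Under $H_0$, the rejection probability is at most $\tau$ for all $N_0$ and $N_1$.
\item[(b)] Suppose that $\Theta$ is compact and that Theorem~\ref{thm:four}(a), or Theorem~\ref{thm:logit} when $m=3$, applies to both true models. As $\min(N_0,N_1)\to\infty$,
\[
\sup_{\theta\in\mathcal C_i}\|F_\theta-F_i\|_\infty\to0\quad\text{almost surely},
\]
where an empty supremum is zero. Hence the power tends to one whenever $F_0\ne F_1$.
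\end{itemize}
\end{theorem}

Part (a) needs no restriction on the intercepts. The construction extends to $J$ populations on replacing $4m$ by $2Jm$. An empty $\mathcal C_i$ is evidence against the class $\Theta$ itself, and so provides a diagnostic for the callback model.

\subsection{A chi-square test}

An analyst may prefer a finite-dimensional specification that is richer than Alho's, such as an Aranda-Ordaz link with gamma heterogeneity. Identification alone would not rule out a singular information matrix. We show that this does not occur.

Take $m=4$. Let $\xi$ index the normalised pair $(G,\nu)$, and let $\Gamma(y)=\beta^\top\br(y)$. The parameter $\vartheta=(\alpha_2,\alpha_3,\alpha_4,\xi,\beta)$ lies in a compact Euclidean set with the true value in its interior, and every value satisfies C1--C3. The distribution $F$ remains unspecified. With $s=s(y)$, define
\[
\rho_+(y;\vartheta)=s\sum_{k=1}^4a_kz_k(s),\qquad \pi_k(y;\vartheta)=\frac{s\,a_kz_k(s)}{\rho_+(y;\vartheta)} .
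\]
Thus $\pi_k$ is the probability of call $k$ for a respondent with outcome $y$. We require a smooth parametrisation without redundancy, and the usual domination conditions.
\begin{itemize}
\item[C7.] The coefficients $(\psi_n,\mu_n)_{n\ge2}$ determine $\xi$ and are differentiable in $\xi$. At the true value, no nonzero direction makes all their derivatives vanish. The function $\bz$ is $C^\infty$ in $(s,\alpha,\xi)$ for $s\ge0$. The components of $\br(Y)$ are linearly independent, and $s(y)\br(y)\to0$ as $y\to\infty$.
\item[C8.] The functions $\log\pi_k$ are dominated on the parameter set by a function that is square integrable among respondents. Near the true value, the same holds for the derivatives of $\log\pi_k$ and $1/\rho_+$ of orders zero to three.
\end{itemize}

As in \cite{Alho1990}, let $\hat\vartheta_i$ maximise $\sum\log\pi_D(Y;\vartheta)$ over the $n_i$ respondents in sample $i$. Let $\hat F_i$ give them masses proportional to $1/\rho_+(Y;\hat\vartheta_i)$. Choose a bounded $q$-dimensional function $\bq$ with nonsingular covariance under $F_0$ and $F_1$, and put
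\[
\hat\bd=\int\bq\,d(\hat F_1-\hat F_0),\qquad
W_N=\hat\bd^\top(\hat\Sigma_0/n_0+\hat\Sigma_1/n_1)^{-1}\hat\bd ,
\]
where $\hat\Sigma_i$ is the plug-in version of the matrix in \eqref{Sigma}.

\begin{theorem}\label{thm:chi}
Suppose that each population satisfies C1--C5, C7 and C8, with intercepts outside the null set of Theorem~\ref{thm:four}. Then the information matrices of the conditional likelihoods are nonsingular, and $\int\bq\,d\hat F_i$ is asymptotically normal at the rate $N_i^{-1/2}$. As $\min(N_0,N_1)\to\infty$, $W_N\stackrel{d}{\to}\chi^2_q$ under $H_0$, and $W_N\to\infty$ in probability if $\int\bq\,dF_0\ne\int\bq\,dF_1$.
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

The logistic link and the absence of unobserved heterogeneity are not essential to nonresponse adjustment with callback data. Under C1--C4 and for almost all intercepts, a third call accounts for an unknown heterogeneity distribution and a fourth for an unknown link. This has a practical consequence. Call records are often pooled into two groups before analysis, as in \cite{Qin2014,Wang2026b}, and at least four stages should be kept if these two assumptions are in doubt.

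Several questions remain. We have not obtained a convergence rate in the fully nonparametric model, and it may be slow, since the proofs use tail behaviour and analytic continuation. Efficient computation of the test in Theorem~\ref{thm:test} and the numerical performance of both tests also need study. Finally, additivity in \eqref{model} and independence of $U$ and $Y$ remain substantive assumptions.

\appendix
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

\section{Proof of Theorem~\ref{thm:four}}

Put $b_k=a_1+\dots+a_{k-1}$, with $b_1=0$. Expand
\[
\varphi_k(w)=a_kw\sum_{n\ge0}e_{kn}w^n
\]
near zero. Multiplying the series in the definition of $\varphi_k$ gives
\begin{equation}\label{coef}
e_{k0}=1,\qquad e_{k1}=\psi_2a_k-b_k,\qquad e_{kn}=\psi_{n+1}a_k^n+r_{kn}.
\end{equation}
Here $r_{kn}$ is a polynomial in $a_1,\dots,a_k$ and $\psi_2,\dots,\psi_n$, of degree at most $n-1$ in $a_k$, and $r_{1n}=0$. Write $\be_n,\ba^n,\bb,\one$ for the vectors with entries $e_{kn},a_k^n,b_k,1$.

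Since $\varphi_k$ is bounded, its Taylor remainder after the term in $w^{n+1}$ is at most a constant times $w^{n+2}$ on all of $[0,\infty)$. Taking expectations gives, for every $n$,
\begin{equation}\label{exp}
\bz(s)=\sum_{j=0}^n\mu_j\be_js^j+O(s^{n+1}),\qquad s\to0 .
\end{equation}

\begin{lemma}\label{lem:rank}
If $\psi_n\ne0$ for all $n\ge2$, the following hold for almost every $(a_2,a_3,a_4)$.
\begin{itemize}
\item[(i)] The vectors $\one,\ba,\bb\in\R^4$ are linearly independent.
\item[(ii)] For every $n\ge2$, the vectors $\one,\be_1,\ba^n,\be_n\in\R^4$ are linearly independent.
\item[(iii)] For every $n\ge2$, the restrictions of $\one,\be_1,\be_n$ to the first three coordinates are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to show that each of the countably many determinants is a nonzero polynomial. For (i), the first three rows have determinant $a_2^2-a_3$. For (iii), the coefficient of $a_2a_3^n$ is $\psi_2\psi_{n+1}$.

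For (ii), replace $e_{kn}$ by $r_{kn}$, which leaves the determinant unchanged. Only the fourth row contains $a_4$, and only its third entry has degree $n$ in $a_4$. Up to sign, the coefficient of $a_4^n$ is therefore
\[
(e_{21}-e_{11})r_{3n}-(e_{31}-e_{11})r_{2n}.
\]
At $a_3=0$, $r_{3n}$ is the coefficient of $w^n$ in $\{1-\Psi(w)\}\{1-\Psi(a_2w)\}$. Its leading term in $a_2$ is $-\psi_na_2^n$, whereas $r_{2n}$ has degree at most $n-1$. The coefficient of $a_2^{n+1}$ in the display is thus $-\psi_2\psi_n\ne0$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let C1 and C4 hold, let $\E V<\infty$, and let $a_2\ne1-G(\infty)$. For almost every $a_3$, the following holds for $F$-almost every $y$: if $(\rho_1,\rho_2,\rho_3)(s')$ is proportional to $(\rho_1,\rho_2,\rho_3)\{s(y)\}$ and $s'>0$, then $s'=s(y)$.
\end{lemma}

\begin{proof}
By C4, each $\rho_k$ is analytic in $s>0$ and in $a_3>0$. The ratio $\rho_2/\rho_1$ tends to $a_2$ as $s\to0$ and to $1-G(\infty)$ as $s\to\infty$, so it is nonconstant. For fixed $s$, only countably many $s'\ne s$ give the same ratio, and they do not depend on $a_3$. As $a_3\to\infty$,
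\[
\frac{\rho_3(s)}{\rho_1(s)}\to\frac{G(\infty)\,\E[\{1-\Psi(sV)\}\{1-\Psi(a_2sV)\};\,V>0]}{\E\,\Psi(sV)},
\]
and this limit is strictly decreasing in $s$. For each such $s'$, the analytic function
$a_3\mapsto(\rho_3/\rho_1)(s')-(\rho_3/\rho_1)(s)$
therefore has only countably many zeros.

Thus, for each $s$, uniqueness fails for only countably many $a_3$. The set of pairs $(s,a_3)$ at which it fails is the projection of a $\sigma$-compact set, and hence is Borel. Fubini's theorem completes the proof.
\end{proof}

Fix intercepts for which both lemmas apply. We prove (a), and mark the quantities of the competing model with a tilde.

\emph{Step 1: the intercepts.} All $\rho_k$ and $\tilde\rho_k$ are positive. By \eqref{law}, $F$ and $\tilde F$ have the same null sets, and
\begin{equation}\label{prop}
(\tilde\rho_k\{\tilde s(y)\})_k\ \text{ is proportional to }\ (\rho_k\{s(y)\})_k\quad\text{for $F$-almost every } y .
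\end{equation}
By C3, we can choose such points $y_l\to\infty$, and then $s_l=s(y_l)$ and $\tilde s_l=\tilde s(y_l)$ tend to zero. Since $\rho_k(s)/\rho_1(s)\to a_k$ as $s\to0$, we get $\tilde\ba=\ba$. Hence
\begin{equation}\label{match}
\tilde\bz(\tilde s_l)=u_l\,\bz(s_l)\quad\text{for scalars }u_l\to1 .
\end{equation}

\emph{Step 2: the first order.} By \eqref{coef}--\eqref{match},
\[
(1-u_l)\one+(\tilde\psi_2\tilde s_l-\psi_2u_ls_l)\ba-(\tilde s_l-u_ls_l)\bb=O(s_l^2+\tilde s_l^2).
\]
By Lemma~\ref{lem:rank}(i), each of the three coefficients is $O(s_l^2+\tilde s_l^2)$. The last gives $\tilde s_l/s_l\to1$. The second then gives $\tilde\psi_2=\psi_2$.

\emph{Step 3: the higher orders.} Let $n\ge2$, and suppose that $\tilde\psi_j=\psi_j$ for $j\le n$ and $\tilde\mu_j=\mu_j$ for $j\le n-1$. The expansions of $\tilde\bz$ and $\bz$ agree below order $n$. Their coefficients of order $n$ differ by
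\begin{equation}\label{diff}
\bd=(\tilde\mu_n-\mu_n)\be_n+\tilde\mu_n(\tilde\psi_{n+1}-\psi_{n+1})\ba^n .
\end{equation}
Let $\bp$ be the Taylor polynomial of $\bz$ of degree $n$. Let $\bp[s,\tilde s]$ be its divided difference, interpreted as $\bp'(s)$ when $s=\tilde s$. Then \eqref{match} becomes
\[
\tilde s_l^{\,n}\{\bd+o(1)\}=(u_l-1)\bp(s_l)+(s_l-\tilde s_l)\bp[s_l,\tilde s_l].
\]
So $\bd+o(1)$ lies in the span of $\bp(s_l)$ and $\bp[s_l,\tilde s_l]$. These vectors converge to the independent vectors $\one$ and $\be_1$, whence $\bd\in\spn(\one,\be_1)$. Lemma~\ref{lem:rank}(ii) and $\tilde\mu_n>0$ now give $\tilde\mu_n=\mu_n$ and $\tilde\psi_{n+1}=\psi_{n+1}$.

By induction, all coefficients and moments agree. Thus $\tilde\Psi=\Psi$ on $[0,\tilde w^*)$ by analyticity. Also $\tilde\nu=\nu$, because $\nu$ has an exponential moment.

\emph{Step 4: the outcome distribution.} Put $c=\E\tilde V/\E V$. Since $\rho_k(s)=\E V\int\varphi_k(sv)v^{-1}\nu(dv)$, we have $\tilde\rho_k\{\tilde s(y)\}=c\rho_k\{\tilde s(y)\}$ for almost every $y$. By \eqref{prop} and Lemma~\ref{lem:inj}, $\tilde s=s$ almost everywhere. Then \eqref{law} gives $c\tilde F=F$, so $c=1$ and $\tilde F=F$. Finally, $\nu$ and $\E V$ determine $H$.

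For (b), work with three coordinates and $\tilde\psi_n=\psi_n$. In Step 2, independence of $\one$ and $\be_1$ gives $\tilde s_l/s_l\to1$. In Step 3, the second term of \eqref{diff} vanishes and Lemma~\ref{lem:rank}(iii) applies. Steps 1 and 4 are unchanged. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

We begin with some identities for the logistic link, assuming that $V$ has all moments. Put
\[
X=\rho_1/\rho_2,\qquad Z=\rho_2/\rho_3,\qquad c_1=1/a_2,\qquad c_2=a_2/a_3 .
\]
Let $\E_k$ denote expectation under the law of $V$ tilted by $\varphi_k(sV)$. Since $\varphi_{k-1}(w)=(a_{k-1}/a_k+a_{k-1}w)\varphi_k(w)$,
\begin{equation}\label{XZ}
\begin{aligned}
X(s)&=c_1+\E_2(sV)=c_1+s-b_3\sigma^2s^2+O(s^3),\\
Z(s)&=c_2+a_2\E_3(sV)=c_2+a_2(s-b_4\sigma^2s^2)+O(s^3),
\end{aligned}
\end{equation}
where $\sigma^2=\mu_2-1$. The curve $\gamma=(X,Z)$ is analytic on $(0,\infty)$ and $C^\infty$ on $[0,\infty)$, and $X(s)\to\infty$ as $s\to\infty$. For small $s$ it is a graph $Z=T(X)$, with $T(c_1)=c_2$ and $T'(c_1)=a_2$.

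For a power series $\Phi$, let $\Phi^*$ be the series of absolute values of its coefficients. We write $\ll$ for coefficientwise inequality, and use Cauchy's method of majorants.

\emph{Part (a).} As $V$ is bounded, $T$ is analytic at $c_1$. We seek a competitor with the same intercepts, $\tilde V\in\{0,1\}$, and
\[
\tilde\Psi(w)=\frac{w}{w+g(w)},\qquad g(w)=1+\sum_{n\ge2}g_nw^n .
\]
Its ratios are
\[
\tilde X(s)=c_1\frac{g(a_2s)+a_2s}{g(s)},\qquad \tilde Z(s)=c_2\frac{g(a_3s)+a_3s}{g(a_2s)}.
\]
Set $\epsilon_k=g(a_ks)-1$. In the equation $\tilde Z=T(\tilde X)$ the terms linear in $s$ cancel, leaving
\[
\sum_{n\ge2}\lambda_ng_ns^n=\Phi(s,\epsilon_1,\epsilon_2,\epsilon_3),\qquad \lambda_n=c_2a_3^n-(1+c_2)a_2^n+1,
\]
where $\Phi$ is a convergent series with no constant or linear terms.

For almost every $(a_2,a_3)$, the $a_k$ are distinct and $\lambda_n\ne0$ for all $n\ge2$. Then $|\lambda_n|\ge\delta\bar a^n$ for some $\delta>0$, where $\bar a=\max(1,a_2,a_3)$. The equation determines the $g_n$ recursively. The series $S=\sum_{n\ge2}|g_n|\bar a^ns^n$ satisfies $S\ll\delta^{-1}\Phi^*(s,S,S,S)$. By the analytic implicit function theorem, the corresponding equality has a convergent solution vanishing at zero. That solution dominates $S$, by induction on the order. Hence $g$ converges near zero.

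On a small interval $[0,w^*)$, $\tilde\Psi$ is analytic, increasing and less than $1/2$. Extend it as any increasing function less than one. For small $s$ define $\tilde s=\tilde X^{-1}\{X(s)\}$, so that $\tilde\gamma(\tilde s)=\gamma(s)$. Comparing second-order terms with \eqref{XZ} gives
\[
g_2=-\frac{a_2a_3\sigma^2}{\lambda_2},\qquad \tilde s=s+\zeta s^2+O(s^3),\qquad
\zeta=-b_3\sigma^2\Big\{1-\frac{a_3(a_2-1)}{\lambda_2}\Big\}.
\]
Since $\sigma^2>0$, $\zeta\ne0$ for almost every $(a_2,a_3)$. Now
\[
\omega(s):=\rho_1(s)/\tilde\Psi(\tilde s)=\E V\,\{1-\zeta s+O(s^2)\},
\]
and $\E V=(\E V)^2/\E V^2<1$. Choose $t_0$ so that, for $0<s\le e^{t_0}$, the construction applies, $\bar a\tilde s<w^*$, and $\omega$ is strictly monotone and less than one. Define
\begin{equation}\label{rival}
p=\int\omega\{s(y)\}F(dy),\qquad \Pr(\tilde V>0)=p,\qquad \tilde F(dy)=\omega\{s(y)\}F(dy)/p .
\end{equation}
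The competitor has the same $P_1$ and the same two ratios, and hence the same three-call law. It satisfies C1--C3. As $s(Y)$ is nonconstant, $\tilde F\ne F$.

\emph{Part (b).} Keep the logistic link and the intercepts. Take $\tilde V\in\{0,1\}$ and $\tilde s=\E_2(sV)$, so that $\tilde X(\tilde s)=X(s)$. Put $\omega(s)=\rho_1(s)(1+1/\tilde s)$.

Under the law of $V$ tilted by $(1+sV)^{-1}$, the mean of $sV$ is $\rho_1/(1-\rho_1)$. A further tilt by the increasing function $\Psi(a_2sV)$ can only raise this mean. Thus $\tilde s\ge\rho_1/(1-\rho_1)$, that is, $\omega\le1$. So \eqref{rival} defines a model with the same two-call law.

The analytic function $\omega$ tends to $(\E V)^2/\E V^2$ at zero and to $\Pr(V>0)$ at infinity. These limits differ, by the Cauchy--Schwarz inequality. Since $s(Y)$ has a continuous distribution, $\omega\{s(Y)\}$ is nonconstant and $\tilde F\ne F$. Condition C3 is inherited because $\tilde s\to0$ as $s\to0$.

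\emph{Part (c).} Rescale $V$ to have mean one. Then $\Pr(D\le k\mid Y)=b_{k+1}s/(1+b_{k+1}s)$. For $0<\epsilon<1/b_{m+1}$, set $\tilde s=s+\epsilon$ and $\tilde b_k=b_k/(1-\epsilon b_k)$. The $\tilde b_k$ increase from zero, so they define intercepts, and
\[
\frac{\tilde b_k\tilde s}{1+\tilde b_k\tilde s}=\frac{s+\epsilon}{s}\cdot\frac{b_ks}{1+b_ks}.
\]
Use \eqref{rival} with $\omega(s)=s/(s+\epsilon)$, and let $\tilde V$ be standard exponential given $\tilde V>0$. The $m$-call law is unchanged and $\tilde F\ne F$. Translations restore the normalisations. \qed

\section{Proof of Theorem~\ref{thm:logit}}

We retain $\gamma$ and $T$ from Section~\ref{sec:sharp}. The data now show only a piece of $\gamma$, possibly far from its endpoint $\gamma(0)=(c_1,c_2)$. We first show that the curve near this endpoint determines $\nu$, and that it cannot be continued past the endpoint when $V$ is unbounded. We then use the second fact to locate the endpoint.

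Let $M(x)=\int(1+xv)^{-1}\nu(dv)$ and $x_k=a_ks$. Using divided differences, with derivatives at repeated points, define
\[
A(s)=M(x_1),\qquad B(s)=-M[x_1,x_2],\qquad C(s)=M[x_1,x_2,x_3].
\]
These are the $\nu$-integrals of $v^{k-1}/\prod_{j\le k}(1+a_jsv)$ for $k=1,2,3$. Direct calculation gives
\[
\frac{\rho_2}{\rho_1}=a_2\Big(1-a_2\frac{sB}{A}\Big),\qquad
\frac{\rho_3}{\rho_1}=a_3\Big\{1-(a_2+a_3)\frac{sB}{A}+a_3^2\frac{s^2C}{A}\Big\}.
\]
Thus $Z=T(X)$ expresses $s^2C/A$ as a smooth function of $sB/A$, vanishing to second order at zero. Equivalently, for small $s$,
\begin{equation}\label{key}
C=\frac{B^2}{A}\,\kappa\Big(\frac{sB}{A}\Big).
\end{equation}
The function $\kappa$ is $C^\infty$ on an interval $[0,\epsilon)$ and is determined by $\ba$ and $T$. It is analytic at zero if $T$ is analytic at $c_1$.

Let $h_n$ be the complete homogeneous symmetric polynomial of degree $n$. The coefficients of $(-s)^n$ in the Taylor series of $A$, $B$ and $C$ are, respectively,
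\begin{equation}\label{ABC}
\mu_n,\qquad \mu_{n+1}h_n(1,a_2),\qquad \mu_{n+2}h_n(1,a_2,a_3).
\end{equation}

\begin{lemma}\label{lem:bdd}
If $T$ extends analytically to a neighbourhood of $c_1$, then $V$ is bounded.
\end{lemma}

\begin{proof}
The right side of \eqref{key} is then a convergent series $\Phi(s,A-1,B-1)$. Since $h_n(1,a_2)\le b_3h_{n-1}(1,a_2,a_3)$, \eqref{ABC} gives $(B-1)^*\ll b_3sC^*$ and $(A-1)^*\ll s(1+b_3sC^*)$. Therefore
\[
C^*\ll\Phi^*\{s,\ s(1+b_3sC^*),\ b_3sC^*\}.
\]
On the right, $C^*$ occurs only multiplied by $s$. The corresponding equality has a convergent solution, by the implicit function theorem, and that solution dominates $C^*$ by induction. As $h_n(1,a_2,a_3)\ge1$, the moments $\mu_n$ grow at most geometrically. Hence $\nu$ has bounded support.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that two logistic models satisfy the moment bound in C6, that $\tilde\ba=\ba$, and that $\tilde T=T$ on an interval $[c_1,c_1+\epsilon)$. Then $\tilde\nu=\nu$.
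\end{lemma}

\begin{proof}
Both models satisfy \eqref{key} with the same $\kappa$. By \eqref{ABC}, the coefficient of order $n$ expresses $\mu_{n+2}$ in terms of $\mu_0,\dots,\mu_{n+1}$. So all moments agree. This is not yet enough, since a lognormal law is not determined by its moments.

Put $\Delta=M-\tilde M$. Equality of moments gives $|\Delta(x)|\le\mu_nx^n$ for all $n$ and all $x\ge0$. Subtracting the two versions of \eqref{key} gives a constant $L$ such that, for small $s$,
\begin{equation}\label{ineq}
|\Delta[x_1,x_2,x_3]|\le L\big(|\Delta(x_1)|+|\Delta[x_1,x_2]|\big).
\end{equation}
Reordering the three points changes a first divided difference by $O(s)$ times the second divided difference. It changes a value by $O(s)$ times a first divided difference. After enlarging $L$, we may therefore relabel so that $a_1\le a_2\le a_3$ in \eqref{ineq}.

If $a_1=a_3$, then \eqref{ineq} reads $|\Delta''|\le2L(|\Delta|+|\Delta'|)$, with $\Delta(0)=\Delta'(0)=0$. Gronwall's inequality and analyticity give $\Delta=0$.

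Now let $a_1<a_3$, and suppose that $\delta(t)=\Delta(e^t)$ is not identically zero. This function is holomorphic and bounded by $2$ for $|\operatorname{Im}t|\le\pi/2$. For $n\ge1$, $e^{-nt}|\delta(t)|$ tends to zero at both ends of $\R$. Let $t_n$ maximise it, and put $\eta_n=|\delta(t_n)|>0$. Then
\begin{equation}\label{max}
|\delta(t)|\le\eta_ne^{n(t-t_n)}\quad(t\in\R),\qquad |\delta'(t_n)|=n\eta_n .
\end{equation}
For any $t^*$ with $\delta(t^*)\ne0$,
\[
|\delta(t^*)|e^{n(t_n-t^*)}\le\eta_n\le\min\{2,\ \mu_{n+1}e^{(n+1)t_n}\}.
\]
Since $t^*$ can be arbitrarily negative, the first upper bound gives $t_n\to-\infty$. The second, with C6, shows that $|t_n|$ and $\log(1/\eta_n)$ grow at most polynomially in $n$.

We claim that, for fixed $h>0$,
\begin{equation}\label{small}
|\delta(t_n-h)|+|\delta'(t_n-h)|=o(\eta_n).
\end{equation}
Let $u=\min(h,1)/2$. Within distance $u$ of $t_n-h$, \eqref{max} gives $|\delta|\le\eta_ne^{-nh/2}$. By Cauchy's estimates, the Taylor polynomial of degree $j$ at $t_n-h$ approximates $\delta$ there within $2^{1-j}$. Bernstein's inequality states that $|Q'(0)|\le(j/u)\max_{[-u,u]}|Q|$ for a polynomial $Q$ of degree $j$. Hence
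\[
|\delta'(t_n-h)|\le(j/u)(\eta_ne^{-nh/2}+2^{1-j}).
\]
We can take $j$ polynomially bounded in $n$ with $2^{-j}\le\eta_ne^{-nh/2}$. This proves \eqref{small}.

Choose $s$ so that $x_3=e^{t_n}$, and multiply \eqref{ineq} by $s^2$. As $s\to0$, \eqref{small} shows that the right side is $o(\eta_n)$. If $a_2<a_3$, the left side is
\[
\frac{\eta_n}{(a_3-a_1)(a_3-a_2)}+o(\eta_n).
\]
If $a_2=a_3$, it is $n\eta_n/\{a_3(a_3-a_1)\}+O(\eta_n)$, by \eqref{max}. Both cases are contradictory. Therefore $\tilde M=M$, and uniqueness of the Stieltjes transform gives $\tilde\nu=\nu$.
\end{proof}

Consider now two models as in the theorem, with the same three-call law. By \eqref{prop} and C5, the curves $\gamma$ and $\tilde\gamma$ have uncountably many common points. We verify the hypotheses of Lemma~\ref{lem:flat} in two cases.

\emph{Case 1: one random effect takes only one finite value.} Say it is $U$. By \eqref{XZ}, $\gamma$ lies on the line $Z-c_2=a_2(X-c_1)$. By analyticity, so does $\tilde\gamma$. Its slope at zero is $\tilde a_2$, so $\tilde a_2=a_2$. Its endpoint $(\tilde c_1,\tilde c_2)$ lies on the line, so $\tilde c_2=c_2$. Hence $\tilde\ba=\ba$ and $\tilde T=T$.

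\emph{Case 2: both random effects are unbounded above.} We use the classical construction of analytic configurations \cite[\S\S2--3]{Weyl}. A \emph{branch} is an irreducible germ of a complex analytic curve in $\mathbb C^2$. The branches form a disjoint union of Riemann surfaces, on which the map $\iota$ sending a branch to its centre is holomorphic. A nonconstant holomorphic curve lifts holomorphically to this space, each parameter value being sent to the branch traced there. Distinct branches with the same centre meet locally only at that centre.

Complex conjugation acts antiholomorphically on this space, so each component of its fixed set is a real analytic line or circle. The lifts $\ell$ and $\tilde\ell$ of $\gamma$ and $\tilde\gamma$ map $(0,\infty)$ into such components. The uncountable set $\{(s,\tilde s):\gamma(s)=\tilde\gamma(\tilde s)\}$ has a nonisolated point, and there the two branches coincide. Both lifts therefore lie in one component $\mathcal S$. Since $X$ is unbounded, $\iota$ is unbounded on $\mathcal S$, and $\mathcal S$ is a line.

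As $X'(0)=1$, $\ell$ is injective, and so monotone, near zero. Suppose that $\ell(s)$ converges to a point of $\mathcal S$ as $s\to0$. A local coordinate at that point expresses $T(X)$ as a convergent series in $(X-c_1)^{1/j}$, for some integer $j\ge1$. Because $T$ is $C^\infty$ up to $c_1$, only integer powers of $X-c_1$ occur. Lemma~\ref{lem:bdd} then makes $V$ bounded, a contradiction.

Thus $\ell(s)$ tends to an end of $\mathcal S$, at which $\iota$ has the finite limit $\gamma(0)$. The same holds for $\tilde\ell$. The two ends are the same, since otherwise $\iota$ would be bounded on $\mathcal S$. Hence $\tilde\gamma(0)=\gamma(0)$ and the two initial arcs coincide. Again $\tilde\ba=\ba$ and $\tilde T=T$.

In both cases Lemma~\ref{lem:flat} gives $\tilde\nu=\nu$. Lemma~\ref{lem:inj} applies for every $a_2$, because $G(\infty)=1$. Step 4 in the proof of Theorem~\ref{thm:four} now proves the first assertion.

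For the second, it suffices to show that $X$ is strictly increasing, since the conclusion of Lemma~\ref{lem:inj} then holds for all intercepts. If $U$ has one finite value, $X=c_1+s$. If $U$ has a log-concave density $f$, the tilted density of $\log(sV)$ is proportional to $\varphi_2(e^x)f(x-\log s)$. This family has a monotone likelihood ratio in $s$, so $X$ is nondecreasing by \eqref{XZ}. Being analytic and nonconstant, it is strictly increasing. \qed

\section{Proofs of Theorems~\ref{thm:test} and~\ref{thm:chi}}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
An empirical distribution function based on $N$ observations has uniform error greater than $\epsilon$ with probability at most $2e^{-2N\epsilon^2}$ \cite{Massart1990}. For each sample and each $k\le m$, apply this to the variable equal to $\arctan Y$ when $D=k$ and to $2$ otherwise. By the union bound, both true models lie in their sets $\mathcal C_i$ with probability at least $1-\tau$. This proves (a).

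For (b), let $P$ be the true law in population $i$. By the Glivenko--Cantelli theorem, $\sup_{\theta\in\mathcal C_i}d(P_\theta,P)\to0$ almost surely. Suppose that the assertion fails on this event. Then there are $\theta_n\in\Theta$ with $d(P_{\theta_n},P)\to0$ and $\|F_{\theta_n}-F_i\|_\infty\ge\epsilon>0$. Pass to a subsequence converging to $\theta\in\Theta$.

Along it, $(Y,V)$ converges in distribution, and the bounded continuous functions $\varphi_k\{s(y)v\}$ converge locally uniformly. Hence $P_{\theta_n}\to P_\theta$ weakly, and $P_\theta=P$. Identification gives $F_\theta=F_i$, which contradicts the uniform convergence of $F_{\theta_n}$ to $F_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Consider one population. Any maximiser of the expected conditional log-likelihood has the true $\pi_k$ almost everywhere, and so satisfies \eqref{prop}. Up to the conclusion $\tilde s=s$, the proof of Theorem~\ref{thm:four} uses the data only through \eqref{prop}. By C7, the maximiser is therefore unique. Compactness and C8 give consistency of $\hat\vartheta$.

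Suppose that the information matrix $I$ annihilates some direction, and denote derivatives in that direction by a dot. Then, for almost every $y$,
\[
\dot\alpha_k+\frac{\dot z_k(s)+s\,\dot\Gamma(y)z_k'(s)}{z_k(s)},\qquad s=s(y),
\]
does not depend on $k$. Let $y\to\infty$ through such points. Since $\dot\bz(0)=0$ and $s\dot\Gamma\to0$, we get $\dot\alpha_k=\dot\alpha_1=0$. Consequently $\dot\bz(s_l)\in\spn\{\bz(s_l),\bz'(s_l)\}$ along a sequence $s_l\to0$.

If the Taylor coefficients of $\dot\bz$ below order $n$ vanish, division by $s_l^n$ shows that the coefficient of order $n$ lies in $\spn(\one,\be_1)$. For $n=1$ it is $\dot\psi_2\ba$. For $n\ge2$ it is, inductively, $\dot\mu_n\be_n+\mu_n\dot\psi_{n+1}\ba^n$. By Lemma~\ref{lem:rank}, all $\dot\psi_n$ and $\dot\mu_n$ vanish, so $\dot\xi=0$ by C7.

It follows that $\dot\Gamma(y)\bz'(s)$ is proportional to $\bz(s)$. Since $\rho_2/\rho_1$ is analytic and nonconstant, $\bz'(s)$ is proportional to $\bz(s)$ for only countably many $s$. By C5, $\dot\Gamma=0$ almost everywhere, and so $\dot\beta=0$. Hence $I$ is nonsingular.

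Let $S(D,Y)$ be the conditional score, and let $\E_R$ denote expectation among respondents. Put
\[
\omega=\frac{1/\rho_+}{\E_R(1/\rho_+)},\qquad \bq_c=\bq-\int\bq\,dF,\qquad
J=-\E_R\{\omega\,\bq_c\,(\partial_\vartheta\log\rho_+)^\top\}.
\]
Under C8, Taylor expansion of the score equation \cite[Theorem 5.41]{vdV} and of the weights gives
\[
\int\bq\,d(\hat F-F)=\frac1n\sum_{j=1}^n\big\{\omega(Y_j)\bq_c(Y_j)+JI^{-1}S(D_j,Y_j)\big\}+o_p(n^{-1/2}).
\]
The summands have mean zero. Since $\E_R(S\mid Y)=0$, their covariance is
\begin{equation}\label{Sigma}
\Sigma=\E_R(\omega^2\bq_c\bq_c^\top)+JI^{-1}J^\top .
\end{equation}
This matrix is positive definite, and its plug-in estimator is consistent by C8. Also $n/N\to\Pr(D\le4)>0$. The remaining assertions follow from the central limit theorem and the independence of the two samples.
\end{proof}

\end{document}
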